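\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\def\RR{\mathbb{R}}
\def\Rd{{\RR^d}}

\title{A Gronwall argument for Schr\"odinger perturbations of
transition densities\footnote{MS Classification: 47A55, 60J35.
Keywords: perturbation series, relative Kato condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bogdan, Hansen and Jakubowski on
relatively small Schr\"odinger perturbations of transition densities,
with the original constants. Their main estimate comes from one linear
inequality of Gronwall type for the partial sums of the perturbation
series. For signed potentials, positivity comes from a telescoping sum.

We also deduce the Gaussian case. There the perturbed density is
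continuous under the relative Kato condition, and an example shows that
relative smallness alone is not enough for continuity.
\end{abstract}

\section{Main results and outline}\label{sec:intro}

For $x,y\in\Rd$ and $s<t$ put
$$
g(s,x,t,y)=\big(4\pi(t-s)\big)^{-d/2}e^{-|y-x|^2/(4(t-s))},
$$
and put $g=0$ for $s\ge t$. Fix $h>0$, $0\le\eta<1$ and a Borel function
$q:\RR\times\Rd\to\RR$. Suppose that, whenever $0<t-s\le h$ and
$x,y\in\Rd$,
\begin{equation}\label{eq:smallg}
\int_s^t\int_\Rd g(s,x,u,z)|q(u,z)|g(u,z,t,y)\,dzdu\le\eta\,g(s,x,t,y).
\end{equation}

\begin{thm}\label{th:1}
There is a transition density $\tilde g$ such that
\begin{equation}\label{eq:fs}
\int_s^\infty\int_\Rd\tilde g(s,x,t,y)
\big[\partial_t+\Delta_y+q(t,y)\big]\phi(t,y)\,dydt=-\phi(s,x)
\end{equation}
for all $s$, $x$ and $\phi\in C_c^\infty(\RR\times\Rd)$, and
\begin{equation}\label{eq:bg}
\tilde g(s,x,t,y)\le
\frac1{1-\eta}\exp\Big(\frac{\eta(t-s)}{(1-\eta)h}\Big)\,g(s,x,t,y).
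\end{equation}
For every $(s,x)$ these properties determine $\tilde g(s,x,\cdot,\cdot)$
almost everywhere, so at most one such density is continuous on $\{s<t\}$.
If $\eta$ in \eqref{eq:smallg} can be made arbitrarily small by reducing
$h$, then there is a continuous one.
\end{thm}

This is Theorem~1 of Bogdan, Hansen and Jakubowski \cite{BHJ}, with one
correction. In \cite{BHJ} continuity is asserted under \eqref{eq:smallg}
alone, and the details are omitted. Proposition~\ref{prop:ex} below shows
that this assertion is false. The general results of \cite{BHJ}, its
Theorems~2 and~3, are proved here under the same numbers and at full
strength.

The central estimate of \cite{BHJ} is Theorem~\ref{th:3}, an exponential
bound for the perturbation series $\sum p_n$. It was first proved by
bounding each $p_n$ with the help of a triple binomial identity.
Jakubowski \cite{J} sharpened it by further combinatorics. The shortest
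earlier proof we know is that of Bogdan, Jakubowski and Sydor \cite{BJS},
which builds on \cite{JS}. It factors $p_{n+1}$ in two ways, averages the
factorizations with weights depending on $n$, obtains a bound for
$p_n/p_{n-1}$ by induction, and sums the resulting products by the binomial
series. That proof treats nonnegative potentials, and refers to \cite{BHJ}
for the positivity of signed perturbations.

Our observation is that the factor $t-s$ in the hypothesis of
Theorem~\ref{th:3} can be written as a space-time convolution. The
hypothesis then passes unchanged from the first term of the series to all
the others, and the theorem reduces to the fact that an exponential solves
$F=1+\eta F+\beta\int F$. No coefficient depends on $n$, and no explicit
series has to be summed. The closest earlier argument is
\cite[Theorem~3.2]{BHJ2}, where partial sums are estimated by cutting the
space into slices and applying a discrete Gronwall lemma. We need no
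slicing.

We turn to the general setting. Let $(X,\mathcal M,m)$ be a measure space,
and write $dz$ for $m(dz)$. All functions are assumed jointly measurable.
A \emph{kernel} is a function of $(s,x,t,y)\in(\RR\times X)^2$ which
vanishes for $s\ge t$. A \emph{transition density} is a kernel $p$ such that
$0<p<\infty$ for $s<t$, and
\begin{equation}\label{eq:ck}
\int_X p(s,x,r,z)p(r,z,t,y)\,dz=p(s,x,t,y),\qquad s<r<t.
\end{equation}
These conditions force $m$ to be $\sigma$-finite. A function
$q:\RR\times X\to\RR$ is \emph{relatively small} if there are $0\le\eta<1$
and $h>0$ such that, for $0<t-s\le h$ and $x,y\in X$,
\begin{equation}\label{eq:small}
\int_s^t\int_X p(s,x,u,z)|q(u,z)|p(u,z,t,y)\,dzdu\le\eta\,p(s,x,t,y).
\end{equation}
It is \emph{relatively Kato} if every $\eta>0$ admits such an $h$.
Two transition densities are \emph{comparable locally in time} if, for each
$T>0$, their ratio lies between constants $1/c(T)$ and $c(T)$ on
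$\{0<t-s\le T\}$. They are \emph{asymptotically equal} if, moreover, one can
have $c(T)\to1$ as $T\to0$.

\begin{thm}\label{th:2}
Let $q$ satisfy \eqref{eq:small} with $\eta<1$. Exactly one transition
density $\tilde p$ is comparable with $p$ locally in time and satisfies
\begin{equation}\label{eq:duh}
\tilde p(s,x,t,y)=p(s,x,t,y)
+\int_s^t\int_X p(s,x,u,z)q(u,z)\tilde p(u,z,t,y)\,dzdu
\end{equation}
for all $s<t$ and $x,y\in X$. For $n=1,2,\ldots$ we have
\begin{equation}\label{eq:two}
(1-\eta)^n\,p\le\tilde p\le(1-\eta)^{-n}\,p\qquad\mbox{if } t-s\le nh.
\end{equation}
In particular, $\tilde p$ and $p$ are asymptotically equal if $q$ is
relatively Kato.
\end{thm}

Section~\ref{sec:alg} sets up the series. Theorem~\ref{th:3} is stated and
proved in Section~\ref{sec:up}, and Theorem~\ref{th:2} is proved in
Section~\ref{sec:signed}. These three sections contain the whole general
argument, and use only the standard theorems of integration.
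Section~\ref{sec:gauss} gives the proof of Theorem~\ref{th:1} and the
counterexample. In Section~\ref{sec:disc} we comment on the scope of the
method.

\section{The perturbation series}\label{sec:alg}

For kernels $f,k$ and a function $a$ on $\RR\times X$ define
$$
(f*_ak)(s,x,t,y)=\int_s^t\int_X f(s,x,u,z)a(u,z)k(u,z,t,y)\,dzdu,
$$
and write $*$ for $*_1$. Let
$$
K_qf=p*_qf,\qquad p_n=K_q^np,\qquad S_N=\sum_{n=0}^Np_n,\qquad
\tilde p_q=\sum_{n=0}^\infty p_n.
$$
In this section we assume that $q\ge0$ or that $\tilde p_{|q|}$ is finite
everywhere. By Fubini's theorem, $(f*_ak)*_bl=f*_a(k*_bl)$ whenever the
integrals are nonnegative or absolutely convergent. Thus
\begin{equation}\label{eq:assoc}
K_q^n(p*_ak)=p_n*_ak,\qquad\mbox{and so}\qquad S_{N+1}=p+S_N*_qp.
\end{equation}
Given $F\ge0$ on $[0,\infty)$, we write $Fp$ for the kernel
$F(t-s)p(s,x,t,y)$. By \eqref{eq:ck},
\begin{equation}\label{eq:int}
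(Fp)*p=\Big(\int_0^{t-s}F(\tau)\,d\tau\Big)\,p,
\qquad\mbox{in particular}\qquad p*p=(t-s)\,p.
\end{equation}

The following fact is \cite[Lemma~2]{BHJ}. We give a direct proof.

\begin{lem}\label{lem:ck}
The kernel $\tilde p_q$ satisfies \eqref{eq:ck}.
\end{lem}

\begin{proof}
Put $(u_0,z_0)=(s,x)$ and $(u_{n+1},z_{n+1})=(t,y)$. Then $p_n(s,x,t,y)$ is
the integral of
$$
\prod_{j=0}^np(u_j,z_j,u_{j+1},z_{j+1})\prod_{j=1}^nq(u_j,z_j)
$$
over $s<u_1<\dots<u_n<t$ and $z_1,\dots,z_n\in X$. Outside a null set,
exactly one interval $(u_j,u_{j+1})$ contains $r$. Applying \eqref{eq:ck} to
the corresponding factor $p$, we see that this part of the integral equals
$\int_Xp_j(s,x,r,z)p_{n-j}(r,z,t,y)\,dz$. Now sum over $0\le j\le n<\infty$.
\end{proof}

\section{The upper estimate}\label{sec:up}

\begin{thm}\label{th:3}
Let $q\ge0$, $0\le\eta<1$ and $\beta\ge0$. If
$p*_qp\le[\eta+\beta(t-s)]\,p$ for all $s<t$ and $x,y\in X$, then
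$$
\tilde p_q(s,x,t,y)\le
\frac1{1-\eta}\exp\Big(\frac{\beta(t-s)}{1-\eta}\Big)\,p(s,x,t,y).
$$
\end{thm}

\begin{proof}
By \eqref{eq:int}, the hypothesis reads $p_1\le\eta p+\beta\,p*p$. Applying
$K_q^n$ gives $p_{n+1}\le\eta p_n+\beta\,p_n*p$, and summing gives
\begin{equation}\label{eq:gron}
S_{N+1}\le p+\eta S_N+\beta\,S_N*p.
\end{equation}
The function $F(\tau)=(1-\eta)^{-1}e^{\beta\tau/(1-\eta)}$ satisfies
$1+\eta F(\tau)+\beta\int_0^\tau F=F(\tau)$. Hence, by \eqref{eq:gron} and
\eqref{eq:int}, $S_N\le Fp$ implies $S_{N+1}\le Fp$. Since $S_0=p\le Fp$, we
are done.
\end{proof}

\section{Signed perturbations}\label{sec:signed}

Write $q=q_+-q_-$, where $q_\pm=\max(\pm q,0)$. The value of $f*_ak$ at a
point with $t-s\le h$ involves $f$ and $k$ only at such points. We may
therefore calculate within the region $\{t-s\le h\}$.

\begin{proof}[Proof of Theorem~\ref{th:2}]
\emph{Existence and the upper bound.} For $t-s\le h$, iterating
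\eqref{eq:small} gives $K_{|q|}^np\le\eta^np$, so
$\tilde p_{|q|}\le p/(1-\eta)$. This is Khasminskii's classical argument
(see \cite{CZ}). If $t-s\le nh$, we divide $[s,t]$ into $n$ equal parts, and
Lemma~\ref{lem:ck} with \eqref{eq:ck} yields
$\tilde p_{|q|}\le(1-\eta)^{-n}p$. Consequently, the series
$\tilde p:=\tilde p_q$ converges absolutely everywhere and obeys the upper
bound in \eqref{eq:two}. It satisfies \eqref{eq:ck} by Lemma~\ref{lem:ck},
and $\tilde p=p+K_q\tilde p$, which is \eqref{eq:duh}.

\emph{The lower bound.} Let $w=\tilde p_{q_+}$ and $t-s\le h$. By
\eqref{eq:small},
$$
p*_{q_-}p\le\eta p-K_{q_+}p\le\eta\,(p-K_{q_+}p).
$$
Apply $K_{q_+}^n$ and sum over $n\ge0$. The right side telescopes, and by
\eqref{eq:assoc} we get $w*_{q_-}p\le\eta p$. Suppose now that
$0\le S_N\le w$, as is the case for $N=0$. Since $S_{N+1}=p+S_N*_qp$,
$$
(1-\eta)p\le p-w*_{q_-}p\le S_{N+1}\le p+w*_{q_+}p=w.
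$$
By induction, $\tilde p\ge(1-\eta)p$ for $t-s\le h$. Dividing $[s,t]$ as
before, we obtain the lower bound in \eqref{eq:two}. In particular,
$\tilde p$ is a transition density.

\emph{Uniqueness.} The difference $D$ of two solutions satisfies $D=K_qD$
and, for each $T$, $|D|\le Cp$ on $\{t-s\le T\}$ with a constant $C=C(T)$.
There $|D|\le CK_{|q|}^np$ for every $n$. The right side tends to zero,
because the series $\tilde p_{|q|}$ converges.

The last assertion of the theorem is \eqref{eq:two} with $n=1$ and
$\eta\to0$.
\end{proof}

\section{The Gaussian case}\label{sec:gauss}

Let $p=g$ and $L=\partial_t+\Delta_y$. For a kernel $f$ and a function $\psi$
on $\RR\times\Rd$, put
$$
f[\psi](s,x)=\int_s^\infty\int_\Rd f(s,x,t,y)\psi(t,y)\,dydt.
$$
We use the classical property of the heat kernel that $g[L\phi]=-\phi$ for
$\phi\in C_c^\infty(\RR\times\Rd)$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
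\emph{Existence.} Let $\tilde g=\tilde g_q$ be given by Theorem~\ref{th:2}.
In \eqref{eq:two} we may take $n\le1+(t-s)/h$, and
$(1-\eta)^{-1}\le e^{\eta/(1-\eta)}$. This proves \eqref{eq:bg}.
Integrating $g*_{|q|}g\le\tilde g_{|q|}\le Cg$ in $y$ gives
\begin{equation}\label{eq:L1}
\int_s^T\int_\Rd g(s,x,u,z)\big(1+|q(u,z)|\big)\,dzdu<\infty,
\qquad s<T<\infty.
\end{equation}
This justifies the uses of Fubini's theorem and dominated convergence in
the proofs of existence and uniqueness. By \eqref{eq:assoc},
$\tilde g=g+\tilde g*_qg$. So, as in \cite[Section~4]{BJS},
$$
\tilde g[L\phi]=g[L\phi]+\tilde g\big[q\,g[L\phi]\big]=-\phi-\tilde g[q\phi],
$$
which is \eqref{eq:fs}.

\emph{Uniqueness.} Let $D$ be the difference of two transition densities
satisfying \eqref{eq:fs} and \eqref{eq:bg}, and fix $(s,x)$. Then
$D[L\phi+q\phi](s,x)=0$ for $\phi\in C_c^\infty$. Given $\psi\in C_c^\infty$,
the function $\phi=g[\psi]$ is smooth, has bounded derivatives of each order,
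vanishes at large times, and satisfies $L\phi=g[L\psi]=-\psi$. The identity
extends to this $\phi$: multiply it by $\chi(t/R,y/R)$, where
$\chi\in C_c^\infty$ equals $1$ near the origin, and let $R\to\infty$ using
\eqref{eq:L1}. We obtain $D[\psi](s,x)=(D*_qg)[\psi](s,x)$. Thus $D=D*_qg$
for almost all $(t,y)$. As $|D|\le Cg$ for $t\le T$, iteration gives
$|D|\le CK_{|q|}^ng\to0$ for almost all $(t,y)$ with $t\le T$.

\emph{Continuity.} Let $q$ be relatively Kato, let $0<\eta<1$ be arbitrary,
and let $h$ be as in \eqref{eq:smallg}. Given $s_0<t_0$, choose
$s_0<a<b<t_0$ with $a-s_0<h$ and $t_0-b<h$. For $s<a$ and $t>b$ define
$$
k(s,x,t,y)=\int_\Rd\int_\Rd g(s,x,a,z)\,\tilde g(a,z,b,v)\,g(b,v,t,y)\,dzdv.
$$
The middle factor is bounded, so $k$ is continuous by dominated convergence.
By Lemma~\ref{lem:ck} and \eqref{eq:two},
$(1-\eta)^2k\le\tilde g\le(1-\eta)^{-2}k$ for $(s,t)$ near $(s_0,t_0)$. Since
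$\eta$ is arbitrary, $\tilde g$ is continuous at every point
$(s_0,x,t_0,y)$.
\end{proof}

It remains to explain why the continuity statement needs its extra
hypothesis. We adapt the classical construction of a bounded, discontinuous
Newtonian potential. The link between \eqref{eq:smallg} and Newtonian
potentials in dimension three is known; see \cite{LS,BDS}.

\begin{prop}\label{prop:ex}
Let $d=3$ and $0<\eta<1$. There is $q\ge0$ which satisfies \eqref{eq:smallg}
for every $h$, but for which no transition density continuous on $\{s<t\}$
satisfies \eqref{eq:fs} and \eqref{eq:bg}.
\end{prop}

\begin{proof}
The Laplace transform in $t$ of $\gamma_t(r)=(4\pi t)^{-3/2}e^{-r^2/(4t)}$ is
$e^{-r\sqrt\lambda}/(4\pi r)$. Hence, for $a,b>0$,
$$
\int_0^t\gamma_u(a)\gamma_{t-u}(b)\,du
=\frac1{4\pi}\Big(\frac1a+\frac1b\Big)\gamma_t(a+b).
$$
Take $a=|z-x|$ and $b=|y-z|$, so that $a+b\ge|y-x|$. For time-independent
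$q\ge0$ we get
$$
g*_qg\le\big[Uq(x)+Uq(y)\big]\,g,\qquad\mbox{where}\quad
Uq(x)=\int_{\RR^3}\frac{q(z)\,dz}{4\pi|x-z|}.
$$
For $j\ge1$ let $x_j=(2^{-j},0,0)$, $r_j=8^{-j}$ and
$q_j=r_j^{-2}\mathbf 1_{B(x_j,r_j)}$. Then $Uq_j\le1/2$ everywhere, and
$Uq_j(x)=r_j/(3|x-x_j|)\le\frac43\,4^{-j}$ outside $B(x_j,2^{-j-2})$. The
latter balls are disjoint, so $\sum_jUq_j\le\frac12+\frac49<1$. Therefore
$q=\frac\eta2\sum_jq_j$ satisfies \eqref{eq:smallg} for every $h$.

Suppose that a continuous transition density $g'$ satisfies \eqref{eq:fs} and
\eqref{eq:bg}. By Theorem~\ref{th:1}, $g'(s,x,\cdot,\cdot)$ agrees almost
everywhere with $\tilde g_q(s,x,\cdot,\cdot)$, so $g'\ge g$. If $\psi$ is
bounded and has compact support, then $x\mapsto g'[\psi](0,x)$ is continuous.
Indeed, the integral over $t>\delta$ is continuous by dominated convergence,
and the rest is $O(\delta)$ uniformly in $x$.

Choose $0\le\phi\in C_c^\infty$ equal to $1$ on $[0,1]\times B(0,1)$. The
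functions $f_j=g'[q_j\phi](0,\cdot)$ are nonnegative and continuous. By
\eqref{eq:fs},
$$
\frac\eta2\sum_jf_j=-\phi(0,\cdot)-g'[L\phi](0,\cdot),
$$
which is also continuous. By Dini's theorem, $f_j\to0$ uniformly on the
closed unit ball. However, by scaling,
$$
f_j(x_j)\ge r_j^{-2}\int_0^{r_j^2}\!\int_{B(x_j,r_j)}g(0,x_j,t,y)\,dydt
=\int_0^1\!\int_{B(0,1)}g(0,0,t,y)\,dydt>0
$$
for every $j$. This is a contradiction.
\end{proof}

\section{Further remarks}\label{sec:disc}

Our proof of Theorem~\ref{th:3} depends on the Chapman--Kolmogorov equation
through \eqref{eq:int}. The arguments of \cite{J,BJS} do not need this
equation. They also allow a superadditive function in place of $\beta(t-s)$,
and for $\eta>0$ they give the smaller factor
$(1-\eta)^{-1-\beta(t-s)/\eta}$. We do not recover those refinements.

On the other hand, our proof only ever applies $K_q$ on the left, and so it
extends to the majorization setting of Bogdan and Szczypkowski \cite{BS}.
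Let $q\ge0$, $0\le\eta<1$, $\beta\ge0$ and $C\ge1$, and let $\hat p$ be a
transition density such that
$$
p\le C\hat p\qquad\mbox{and}\qquad K_q\hat p\le[\eta+\beta(t-s)]\,\hat p.
$$
The second inequality says that
$K_q\hat p\le\eta\hat p+\beta\,\hat p*\hat p$. Hence the sums
$\hat S_N=\sum_{n\le N}K_q^n\hat p$ satisfy
$\hat S_{N+1}\le\hat p+\eta\hat S_N+\beta\,\hat S_N*\hat p$, and the same
induction gives $\hat S_N\le F\hat p$. Since $S_N\le C\hat S_N$,
$$
\tilde p_q\le\frac C{1-\eta}\exp\Big(\frac{\beta(t-s)}{1-\eta}\Big)\,\hat p.
$$
Under these hypotheses, \cite[Theorem~1.1]{BS} gives the factor
$[C/(1-\eta-\varepsilon)]^{1+\beta(t-s)/\varepsilon}$ for any
$0<\varepsilon<1-\eta$. The factor above is smaller, because
$1-\eta-\varepsilon\le e^{-\varepsilon/(1-\eta)}$.

\end{document}
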